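\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}\newcommand{\C}{\mathbb C}
\newcommand{\Var}{\operatorname{Var}}\newcommand{\tr}{\operatorname{tr}}
\newcommand{\T}{\mathsf T}\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\title[Intrinsic freeness and the circular law]{Intrinsic Freeness Does Not Imply the Circular Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
A centered circularly symmetric Gaussian matrix with $\E XX^*=\E X^*X=I$ has a circular element as its free model. When the covariance of its entries has small norm, the singular values of all its shifts follow that model. The eigenvalues need not. With covariance norm $n^{-1/2+o(1)}$, and with each Gaussian variable used in at most two entries, all but $o(n)$ eigenvalues can vanish identically. Every mixture of uniform laws on centered discs of radius at most one occurs as a limit. The same construction gives a strongly convergent pair of independent self-adjoint Gaussian matrices whose product does not follow its Brown measure. For arbitrary correlations and polynomially small covariance, the circular law holds exactly when the mean squared characteristic polynomial has the circular growth rate. Coefficients of rank one always meet this condition, so the counterexample has the least possible rank.
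\end{abstract}
\maketitle

\section{The circular law for a Gaussian series}
Does a small covariance force the eigenvalues of a Gaussian matrix to follow its free model? For self-adjoint matrices it does, whatever the correlations between the entries. This is the intrinsic freeness principle of Bandeira, Boedihardjo and van Handel \cite{BBH}. We show that the principle fails for the circular law, and we identify the missing condition.

Let $g_1,\ldots,g_m$ be independent standard complex Gaussian variables, with $\E|g_k|^2=1$ and $\E g_k^2=0$. For deterministic $A_k\in M_n(\C)$ consider the Gaussian series
\[
 X=\sum_{k=1}^m g_kA_k,\qquad
 v(X)=\sup_{h\in\C^m,\ |h|=1}\Big\|\sum_k h_kA_k\Big\|_F,\qquad
 \mu_X=\frac1n\sum_j\delta_{\lambda_j(X)} .
\]
Thus $v(X)^2$ is the operator norm of the covariance matrix of the $n^2$ entries. Call $X$ \emph{doubly stochastic} if
\begin{equation}\label{eq:ds}
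 \sum_kA_kA_k^*=\sum_kA_k^*A_k=I .\tag{DS}
\end{equation}
The covariance then has trace $n$, so $v(X)^2\ge1/n$. Equality holds for the Ginibre matrix, whose entries are independent of variance $1/n$.

The free model of $X$ is $\sum_kA_k\otimes c_k$, where the $c_k$ are free standard circular elements. Its $*$-moments are sums over noncrossing pairings that match each factor with an adjoint. Removing innermost pairs by \eqref{eq:ds} gives each pairing the weight one. Hence the free model is itself a standard circular element $c$. Its Brown measure is the uniform law $\mu_\circ$ on the unit disc. We say that a sequence obeys the \emph{circular law} if $\mu_{X_n}\Rightarrow\mu_\circ$ in probability.

\begin{theorem}[Failure at rank two]\label{thm:main}
Let $\omega_n\to\infty$ and let $\rho$ be a probability measure on $[0,1]$. For all large $n$ there is a doubly stochastic Gaussian series $X_n$ of size $n$, whose coefficients have disjoint supports of at most two entries each, such that
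\[
 v(X_n)\le\omega_n n^{-1/4},\qquad
 \mu_{X_n}\Rightarrow\mathcal L(r\zeta)\quad\text{in probability}.
\]
Here $r\sim\rho$ and $\zeta\sim\mu_\circ$ are independent. For $\rho=\delta_0$ every realization of $X_n$ has $n-o(n)$ eigenvalues equal to zero.
\end{theorem}

The failure persists for independent self-adjoint matrices. Let $s_1,s_2$ be free standard semicircular elements. The Brown measure of $s_1s_2$ has no atom \cite{HL}.

\begin{corollary}[A strongly convergent pair]\label{cor:product}
Let $\omega_n\to\infty$. For all large $n$ there are independent centered self-adjoint Gaussian matrices $H_1,H_2$ of size $2n$, with $\E H_i^2=I$ and covariance norms at most $\omega_n^2n^{-1/2}$, that have the following properties. For every noncommutative polynomial $p$,
\[
 \E\tr_{2n}p(H_1,H_2)\to\tau(p(s_1,s_2)),\qquad
 \E\|p(H_1,H_2)\|\to\|p(s_1,s_2)\|,
\]
where $\tr_{2n}$ is the normalized trace. Yet every realization of $H_1H_2$ has $2n-o(n)$ eigenvalues equal to zero.
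\end{corollary}

To decide when the circular law does hold, put
\[
 U_X(z)=\frac1n\log|\det(z-X)|^2,\qquad
 \overline U_X(z)=\frac1n\log\E|\det(z-X)|^2 .
\]
The circular potential $u(z)=\int\log|z-\zeta|^2\,\mu_\circ(\dd\zeta)$ equals $|z|^2-1$ for $|z|\le1$ and $\log|z|^2$ otherwise. Write $\delta_X(z)=(u(z)-\overline U_X(z))_+$ for the deficit of the mean determinant.

Call $X$ \emph{separable} if its law has a representation in which all $A_k$ have rank one. In that case let $\ell(X)$ be the least number of independent Gaussian series, each almost surely of rank at most one, whose sum has the law of $X$. Otherwise set $\ell(X)=\infty$. A series with independent rows has $\ell(X)\le n$. Define
\[
 \kappa(X)=1+\frac{\log_+\min\{\ell(X)/n,\ n\}}{\log(1/v(X))} .
\]
Throughout, $C$ denotes an absolute constant.

\begin{theorem}[The determinant criterion]\label{thm:criterion}
If $X$ is doubly stochastic and $v=v(X)\le1/2$, then for every $z\in\C$,
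\begin{equation}\label{eq:criterion}
 \overline U_X(z)\le u(z)+Cv^{2/5},\qquad
 \E|U_X(z)-u(z)|\le C\kappa(X)\big(\delta_X(z)+v^{2/5}\big).
\end{equation}
Let $X_n$ be doubly stochastic of size $n$, with $v(X_n)\le n^{-\gamma}$ for some $\gamma>0$. Then the circular law holds if and only if
\begin{equation}\label{eq:iff}
 \overline U_{X_n}(z)\longrightarrow|z|^2-1\qquad(0<|z|<1).
\end{equation}
\end{theorem}

\begin{theorem}[The circular law at rank one]\label{thm:rank-one}
Every separable doubly stochastic series has $\delta_X\equiv0$. A sequence of such series obeys the circular law if $v(X_n)=O((\log n)^{-5/2})$. When $\ell(X_n)=O(n)$, the condition $v(X_n)\to0$ suffices.
\end{theorem}

Neither of these theorems assumes a lower bound on the covariance or a decay of correlations. We do not determine whether the exponent $1/4$ in Theorem~\ref{thm:main} is optimal, or whether the logarithmic rate in Theorem~\ref{thm:rank-one} can always be dropped.

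The circular law for i.i.d.\ entries of finite variance is due to Tao and Vu \cite{TV}. Han and Song \cite{HS} proved it for independent entries and every doubly stochastic variance profile with vanishing maximum, under a condition on the entry law. They also obtained an elliptic law for dependent pairs $(X_{ij},X_{ji})$. Their method likewise takes the scale of the determinant from its second moment, and the independent-entry case of Theorem~\ref{thm:rank-one} is theirs. Alt and Kr\"uger \cite{AK} treated correlated entries, assuming decay of correlations, the lower bound $\E|\langle x,Xy\rangle|^2\ge c|x|^2|y|^2/n$ and an estimate on the least singular value.

The nilpotent shift shows that $*$-moments alone do not determine eigenvalues; see \cite{Sniady}. Whether random models converge to their Brown measures is raised in \cite[Section~6.9]{vH}. For fixed polynomials in Ginibre and GUE matrices this was proved by Han \cite{Han} and by Collins, Kitagawa, Miyagawa, Yuan and Zhong \cite{CKMYZ}. The latter authors use subharmonicity and convexity along a complex deformation, as we do in Section~\ref{sec:gap}. Corollary~\ref{cor:product} shows that their theorem does not extend to the strongly convergent Gaussian models of \cite{BBH}. Our cancellation is related to the singularity of skew-symmetric matrices of odd order, the classical obstruction to extending rank formulas beyond spaces spanned by rank-one matrices \cite{Lovasz,Gur04}.

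\subsection{The determinant factorization}
We take a long cycle of Ginibre blocks and cut it. The variance removed at the cut is restored through auxiliary blocks whose contributions to the determinant cancel in pairs.

Fix integers $w\ge1$, $L\ge2$ and a radius $0\le r\le1$. Put
\[
 \theta=r^{2L},\qquad \beta=\frac{1-\theta}{2w}.
\]
Take the following independent arrays, each with independent circular complex Gaussian entries:
\begin{itemize}
\item $w\times w$ matrices $G_1,\ldots,G_L$ with entry variance $1/w$;
\item $w\times w$ matrices $Y_1,\ldots,Y_w$ with entry variance $(1-\beta)/w$;
\item vectors $x_1,\ldots,x_w,y_1,\ldots,y_w\in\C^w$ with entry variance $\beta$.
\end{itemize}
Index $\C^{Lw}$ by pairs $(j,a)$ with $1\le j\le L$ and $1\le a\le w$. Let $K_\theta$ have block $G_j$ in position $(j+1,j)$ for $j<L$, block $\sqrt\theta\,G_L$ in position $(1,L)$, and zeros elsewhere. Define
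\begin{equation}\label{eq:model}
 Z_{w,L,r}=\begin{pmatrix}K_\theta&R\\ S&D\end{pmatrix},\qquad
 D=\bigoplus_{a=1}^w\begin{pmatrix}Y_a&0\\0&Y_a^\T\end{pmatrix}.
\end{equation}
Column $(L,a)$ of $S$ equals $\binom{x_a}{y_a}$ on the $a$th summand of $D$. Row $(1,a)$ of $R$ equals $(y_a^\T,-x_a^\T)$ on that summand. All other entries of $R$ and $S$ vanish. The transposes carry no complex conjugation.

\begin{proposition}[The cut cycle]\label{prop:cut}
The matrix $Z=Z_{w,L,r}$ is a doubly stochastic Gaussian series of size $Lw+2w^2$. Its coefficients have disjoint supports of at most two entries, and $v(Z)^2\le2/w$. For every realization,
\begin{equation}\label{eq:factor}
 \det(z-Z)=\det(z-rK_1)\prod_{a=1}^w\det(z-Y_a)^2 .
\end{equation}
\end{proposition}
\begin{proof}
Each entry of $Z$ involves at most one Gaussian variable. An entry of $G_j$ is used at most once. An entry of $Y_a$, $x_a$ or $y_a$ is used twice, in different rows and different columns. Hence all $A_kA_k^*$ and $A_k^*A_k$ are diagonal, and \eqref{eq:ds} reduces to sums of variances along rows and columns.

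Row $(j,a)$ has total variance one for $j\ge2$. Row $(1,a)$ has total variance $\theta+2w\beta=1$. Each row meeting $D$ has total variance $(1-\beta)+\beta=1$. The columns are checked in the same way, with $(L,a)$ in place of $(1,a)$. Since the supports are disjoint, $v(Z)^2=\max_k\|A_k\|_F^2\le2/w$.

Let $z$ lie outside the spectrum of $D$. As $D$ is block diagonal, the only entries of $R(z-D)^{-1}S$ that could be nonzero are in positions $((1,a),(L,a))$. They equal
\begin{equation}\label{eq:cancel}
 y_a^\T(z-Y_a)^{-1}x_a-x_a^\T(z-Y_a^\T)^{-1}y_a=0,
\end{equation}
because a scalar is its own transpose. The Schur complement formula gives $\det(z-Z)=\det(z-D)\det(z-K_\theta)$. Finally,
\[
 \det(z-K_\theta)=\det\big(z^LI_w-r^LG_L\cdots G_1\big)=\det(z-rK_1).
\]
Both sides of \eqref{eq:factor} are polynomials in $z$, so the identity holds everywhere.
\end{proof}

\section{The mean determinant at rank one}\label{sec:mean}
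A real polynomial is \emph{stable} if it has no zero with all variables in the open upper half-plane. We use three standard facts \cite{LS,BB}. For $t\ge0$ the operator $1-t\partial_x\partial_y$ maps a stable polynomial to a stable one or to zero. The same is true of assigning a real value to a variable. A stable polynomial $c_0+c_1x+c_2y+c_3xy$ satisfies $c_1c_2\ge c_0c_3$.

The next proof follows Gurvits's capacity method \cite{Gur08}, in the two-variable form of Anari and Oveis Gharan \cite{AO}; see also \cite{SV}.

\begin{proposition}[Lower bound for separable series]\label{prop:mean}
Let $X=\sum_k g_k\sqrt{t_k}\,a_kb_k^*$ be doubly stochastic, with $t_k>0$ and unit vectors $a_k,b_k$. For $0<|z|<1$ and $\alpha=1-|z|^2$,
\begin{equation}\label{eq:mean}
 \E|\det(z-X)|^2\ge\prod_k(1-\alpha t_k)^{1-\alpha t_k}\ge e^{-\alpha n}.
\end{equation}
\end{proposition}
\begin{proof}
Set $A(x)=\sum_kx_ka_ka_k^*$ and $B(y)=\sum_ky_kb_kb_k^*$. Condition \eqref{eq:ds} says that $A(t)=B(t)=I$. In particular $t_k\le1$ and $\sum_kt_k=n$. Write $a_E$ for the matrix with columns $a_k$, $k\in E$, and likewise $b_F$. By Cauchy--Binet,
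\begin{align*}
 h(x,y):=\det\big(|z|^2+A(x)B(y)\big)
 &=\sum_{|E|=|F|\le n}|z|^{2(n-|E|)}|\det(b_F^*a_E)|^2\,x^Ey^F,\\
 \det(z-X)&=\sum_{|E|\le n}(-1)^{|E|}z^{n-|E|}\det(b_E^*a_E)\prod_{k\in E}\sqrt{t_k}\,g_k .
\end{align*}
The monomials $\prod_{k\in E}g_k$ are orthonormal. Therefore
\begin{equation}\label{eq:contract}
 \E|\det(z-X)|^2=\prod_k(1+t_k\partial_{x_k}\partial_{y_k})\,h\Big|_{x=y=0}.
\end{equation}

Call a polynomial $q(x,y)$ \emph{admissible} if it is multiaffine, has nonnegative coefficients and a positive constant term, and $q(x,-y)$ is stable. The polynomial $h$ is admissible. Indeed
\[
 h(x,y)=\det\begin{pmatrix}-iA(x)&|z|I\\-|z|I&iB(y)\end{pmatrix},
\]
and this matrix has positive definite Hermitian part when $\operatorname{Im}x_k>0>\operatorname{Im}y_k$ for all $k$.

Write an admissible polynomial as $q=c_0+c_1x_k+c_2y_k+c_3x_ky_k$, where the $c_i$ depend on the remaining variables. By the first two facts above, its contraction $c_0+t_kc_3$ is admissible. At positive values of the remaining variables we have $c_0>0$ and $c_i\ge0$. The third fact, applied to $q(x,-y)$, gives $c_1c_2\le c_0c_3$. We claim that for $0<p<1$,
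\begin{equation}\label{eq:step}
 c_0+t_kc_3\ge(t_kp)^p(1-p)^{1-p}\inf_{x_k,y_k>0}\frac{q}{(x_ky_k)^p}.
\end{equation}
We may assume $c_3>0$, by replacing $c_3$ with $c_3+\eps$ and letting $\eps\downarrow0$. Choose positive $\xi\ge c_1/c_0$ and $\xi'\ge c_2/c_0$ with $\xi\xi'=c_3/c_0$. Then $q\le c_0(1+\xi x_k)(1+\xi'y_k)$. Put $e_p=p^p(1-p)^{1-p}$. Since $\inf_{x>0}x^{-p}(1+\xi x)=\xi^p/e_p$, the infimum in \eqref{eq:step} is at most $c_0^{1-p}c_3^p/e_p^2$. The weighted arithmetic--geometric mean inequality gives $c_0+t_kc_3\ge c_0^{1-p}(t_kc_3)^p/e_p$. This proves the claim.

Apply \eqref{eq:step} successively to all factors in \eqref{eq:contract}, with $p_k=\alpha t_k\in(0,1)$. We obtain
\begin{equation}\label{eq:capacity}
 \E|\det(z-X)|^2\ge\prod_k(\alpha t_k^2)^{p_k}(1-p_k)^{1-p_k}
 \inf_{x,y>0}\frac{h(x,y)}{\prod_k(x_ky_k)^{p_k}} .
\end{equation}
The logarithm of the last quotient is convex in $(\log x,\log y)$. At $x=y=\sqrt\alpha\,t$ we have $A(x)=B(y)=\sqrt\alpha\,I$ and $h=1$. At the same point
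\[
 x_k\partial_{x_k}\log h=y_k\partial_{y_k}\log h=\alpha t_k=p_k .
\]
It is therefore a minimizer, and the infimum equals $\prod_k(\alpha t_k^2)^{-p_k}$. This gives the first inequality in \eqref{eq:mean}. The second follows from $(1-p)\log(1-p)\ge-p$ and $\sum_kp_k=\alpha n$.
\end{proof}

\section{From the mean determinant to the sample}\label{sec:gap}
In this section $g$ is a standard complex Gaussian vector in $\C^m$, and $P\not\equiv0$ is a holomorphic polynomial of degree at most $n$. Put
\[
 V(P)=\sup_{x\in\C^m,\ s>0}\Var\log|P(x+\sqrt s\,g)|^2 .
\]

\subsection{Convexity in the radius}
\begin{lemma}[Variance of the logarithm]\label{lem:variance}
We have $V(P)\le Cn^3$. If the variables split into $\ell$ groups and $P$ is affine in each group separately, then $V(P)\le C\ell$.
\end{lemma}
\begin{proof}
Let $Q=|P(x+\sqrt s\,g)|^2$, a real polynomial of degree at most $2n$ in real Gaussian variables. The Carbery--Wright inequality \cite[Theorem~8]{CW} states that $\PP(Q\le e^{-t}\E Q)\le Cn\,e^{-t/(2n)}$. Markov's inequality gives $\PP(Q\ge e^t\E Q)\le e^{-t}$. Integrating the tails yields
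\[
 \E\log^2(Q/\E Q)\le Cn^2\log^2(2n)\le Cn^3 .
\]
In the second case, condition on all groups but one. The remaining polynomial is affine and almost surely nonzero, so the conditional variance of $\log Q$ is at most $C$. The Efron--Stein inequality completes the proof.
\end{proof}

The next estimate shows that the Jensen gap of $|P|^2$ is small whenever its mean nearly attains a slowly varying upper bound.

\begin{proposition}[The Jensen gap under a Lipschitz majorant]\label{prop:gap}
Suppose $\log|P|^2\le f$ on $\C^m$, where $f$ is $\Lambda$-Lipschitz. Let $V\ge\max\{n,V(P)\}$ and $b=\log\E|P(g)|^2$. For $0<\eps\le1<T$,
\begin{equation}\label{eq:gap}
 b-\E\log|P(g)|^2\le1+3\eps n+
 \frac{\log\big(16V/(n\eps^3)\big)}{2\log T}
 \Big(\E f(g)-b+4T\Lambda\sqrt n+1\Big).
\end{equation}
\end{proposition}
\begin{proof}
For $r>0$ put
\[
 M(r)=\E\max_{|h|\le r}\log|P(g+h)|^2 .
\]
This is finite, since the maximum lies between $\log|P(g)|^2$ and $f(g)+\Lambda r$. Hadamard's three-circles theorem on each complex line through $g$ shows that $M$ is convex in $\log r$. We compare the three radii
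\[
 r_0=\frac{\eps^{3/2}n}{\sqrt V}\ <\ r_1=4\sqrt n\ <\ r_2=Tr_1 .
\]
At the largest radius the majorant gives
\begin{equation}\label{eq:large}
 M(r_2)\le\E f(g)+4T\Lambda\sqrt n .
\end{equation}

For the middle radius let $E=\{x:|P(x)|^2\ge e^b/2\}$ and $d=\operatorname{dist}(g,E)$. Gaussian hypercontractivity gives $\E|P|^4\le9^n(\E|P|^2)^2$ \cite[Chapter~5]{Janson}. Hence $\PP(g\in E)\ge9^{-n}/4\ge e^{-4n}$ by the Paley--Zygmund inequality. The real coordinates of $g$ have variance $1/2$, so Maurey's inequality \cite{Maurey} reads $\E e^{d^2/2}\le1/\PP(g\in E)\le e^{4n}$.

A polynomial $p$ of degree at most $n$ in one variable satisfies $|p(t)|\le(|t|/r_1)^n\max_{|s|=r_1}|p(s)|$ for $|t|\ge r_1$. Apply this on the complex line joining $g$ to a nearest point of $E$. We get
\[
 \max_{|h|\le r_1}\log|P(g+h)|^2\ge b-\log2-n\log_+\frac{d^2}{16n}.
\]
The last term satisfies $n\log_+(d^2/16n)\le(d^2-16n)_+/16\le e^{d^2/2-8n}/8$, so its mean is at most $1/8$. Thus
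\begin{equation}\label{eq:middle}
 M(r_1)\ge b-1 .
\end{equation}

For the smallest radius set $\psi(x)=\E\log|P(x+\sqrt\eps\,g)|^2$. The law of $g$ is invariant under multiplication by phases, and $\log|P|^2$ is subharmonic on complex lines. Therefore $\psi\ge\log|P|^2$. Differentiating the Gaussian density in a direction $h$ gives
\[
 \partial_h\psi(x)=\eps^{-1/2}\operatorname{Cov}\big(2\operatorname{Re}\langle h,g\rangle,\ \log|P(x+\sqrt\eps\,g)|^2\big).
\]
By Cauchy--Schwarz, $\psi$ is $\sqrt{2V/\eps}$-Lipschitz. Jensen's formula on the line $\C g$ and the degree bound give
\[
 \E\psi(g)=\E\log|P(\sqrt{1+\eps}\,g)|^2\le\E\log|P(g)|^2+n\log(1+\eps).
\]
Consequently
\begin{equation}\label{eq:small}
 M(r_0)\le\E\psi(g)+r_0\sqrt{2V/\eps}\le\E\log|P(g)|^2+3\eps n .
\end{equation}

By convexity,
\[
 M(r_1)-M(r_0)\le\frac{\log(r_1/r_0)}{\log T}\big(M(r_2)-M(r_1)\big).
\]
Inserting \eqref{eq:large}, \eqref{eq:middle} and \eqref{eq:small} proves \eqref{eq:gap}.
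\end{proof}

\subsection{The regularized determinant}
Our majorant is
\[
 f_\eta(g)=\log\det\big((z-X)^*(z-X)+\eta^2\big),\qquad\eta>0 .
\]

\begin{lemma}[The free upper bound]\label{lem:free}
Let $X$ be doubly stochastic and $v=v(X)$. Then $f_\eta$ is $(v\sqrt n/\eta)$-Lipschitz, and
\[
 n^{-1}\E f_\eta\le u(z)+2\eta+Cv^2\eta^{-4}\qquad(z\in\C).
\]
\end{lemma}
\begin{proof}
The function $s\mapsto\log(s^2+\eta^2)$ is $\eta^{-1}$-Lipschitz. The vector of singular values is $1$-Lipschitz in the Frobenius norm. Cauchy--Schwarz and the definition of $v$ give the first assertion.

We use the resolvent comparison of \cite[Theorem~2.8]{BBH}. Let $H$ be a self-adjoint Gaussian matrix with arbitrary mean and free model $H_{\rm free}$, and let $v(H)^2$ be the norm of the covariance of its entries. Then
\begin{equation}\label{eq:bbh}
 \big\|\E(i\eta-H)^{-1}-(\mathrm{id}\otimes\tau)(i\eta-H_{\rm free})^{-1}\big\|
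 \le C\,v(H)^2\,\|\E(H-\E H)^2\|\,\eta^{-5}.
\end{equation}
Take $H=\left(\begin{smallmatrix}0&z-X\\(z-X)^*&0\end{smallmatrix}\right)$. By \eqref{eq:ds}, $\E(H-\E H)^2=I$. Since $\E X_{ij}X_{kl}=0$, the covariance of $H$ is the direct sum of that of $X$, its conjugate and a zero block. Thus $v(H)=v$.

The free model of $X$ is a standard circular element $c$. Put $F(\eta)=\tau\log(|z-c|^2+\eta^2)$. Taking normalized traces in \eqref{eq:bbh} gives
\[
 |\partial_\eta(n^{-1}\E f_\eta-F(\eta))|\le Cv^2\eta^{-5}.
\]
The difference $n^{-1}\E f_\eta-F(\eta)$ tends to zero as $\eta\to\infty$, so it is at most $Cv^2\eta^{-4}$.

For the circular element $F(0)=u(z)$ \cite{HL}. Also $F'(\eta)=2y$, where $y>0$ solves the scalar equation $y=(y+\eta)/((y+\eta)^2+|z|^2)$; see \cite{BC}. This equation forces $y\le1$, whence $F(\eta)\le u(z)+2\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
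Fix $z$ and let $P(g)=\det(z-X)$. If $P\equiv0$, then $\overline U_X(z)=-\infty$ and \eqref{eq:criterion} is trivial, so assume otherwise. When $\ell=\ell(X)$ is finite, use a representation with $\ell$ summands. Each summand takes only values of rank at most one, so $P$ is affine in the variables of that summand. By Lemma~\ref{lem:variance} we may always take $V=\max\{n,C\min(\ell,n^3)\}$.

Choose $\eta=v^{2/5}$ and $f=f_\eta$. Lemma~\ref{lem:free} gives $\Lambda=v^{3/5}\sqrt n$ and $\E f\le n(u(z)+C\eta)$. Gaussian concentration gives $\log\E e^f\le\E f+\Lambda^2/4$ and $\Var f\le\Lambda^2/2$. Since $nU_X\le f$, it follows that
\begin{equation}\label{eq:upper}
 \overline U_X(z)\le u(z)+C\eta,\qquad \E(U_X(z)-u(z))_+\le C\eta .
\end{equation}

Apply Proposition~\ref{prop:gap} with $\eps=\eta$ and $T=v^{-1/5}$. Then $4T\Lambda\sqrt n=4n\eta$ and $1\le nv^2\le n\eta$. Moreover $\E f-b\le n(\delta_X(z)+C\eta)$. The prefactor in \eqref{eq:gap} equals
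\[
 3+\frac{5\log(16V/n)}{2\log(1/v)}\le C\kappa(X).
\]
Hence $\overline U_X(z)-\E U_X(z)\le C\kappa(X)(\delta_X(z)+\eta)$. Together with \eqref{eq:upper} and the identity
\[
 \E|U_X-u|=2\E(U_X-u)_++(u-\overline U_X)+(\overline U_X-\E U_X),
\]
this proves \eqref{eq:criterion}.

Invariance under phases gives $\E\det(z-X)=z^n$, so
\begin{equation}\label{eq:deficit}
 0\le\delta_X(z)\le u(z)-\log|z|^2 .
\end{equation}
The right side is integrable and vanishes for $|z|\ge1$. For $\varphi\in C_c^\infty(\C)$,
\begin{equation}\label{eq:girko}
 \E\Big|\int\varphi\dd\mu_X-\int\varphi\dd\mu_\circ\Big|
 \le\frac1{4\pi}\int|\Delta\varphi(z)|\,\E|U_X(z)-u(z)|\dd^2z .
\end{equation}
If $v(X_n)\le n^{-\gamma}$, then $\kappa(X_n)\le1+1/\gamma$. Under \eqref{eq:iff}, the right side of \eqref{eq:girko} tends to zero by \eqref{eq:criterion}, \eqref{eq:deficit} and dominated convergence. As $\mu_\circ$ is a probability measure, the circular law follows.

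Conversely, assume the circular law and let $0<|z|<1$. Averaging over the phase of $X_n$ gives
\[
 \overline U_{X_n}(z)\ge\E U_{X_n}(z)
 =\E\int\log\max\{|z|^2,|\lambda|^2\}\,\mu_{X_n}(\dd\lambda).
\]
Replacing $|\lambda|$ by $\min(|\lambda|,1)$ decreases the integrand and makes it bounded and continuous. Its integral against $\mu_\circ$ is $u(z)$. Thus $\liminf_n\overline U_{X_n}(z)\ge u(z)$, and \eqref{eq:upper} gives \eqref{eq:iff}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank-one}]
Proposition~\ref{prop:mean} gives $\delta_X(z)=0$ for $0<|z|<1$. Continuity of the mean determinant includes $z=0$, and \eqref{eq:deficit} covers $|z|\ge1$. By \eqref{eq:criterion} and \eqref{eq:girko} it remains to check that $\kappa(X_n)v(X_n)^{2/5}\to0$. If $\ell(X_n)=O(n)$, then $\kappa(X_n)$ is bounded. If $v=O((\log n)^{-5/2})$, then
\[
 \kappa v^{2/5}\le v^{2/5}+\frac{v^{2/5}\log n}{\log(1/v)}=O(1/\log\log n).\qedhere
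\]
\end{proof}

\section{Limit laws at rank two}\label{sec:limits}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Decreasing $\omega_n$ only strengthens the assertion, so assume $\omega_n\le n^{1/8}$. Put
\begin{equation}\label{eq:parameters}
 w=\Big\lceil\frac{2\sqrt n}{\omega_n^2}\Big\rceil,\qquad q=\lceil\omega_n\rceil,\qquad
 L=\Big\lfloor\frac{n-w}{qw}\Big\rfloor-2w .
\end{equation}
Then $w\to\infty$ and $qw^2=o(n)$, so $L\ge2$ for large $n$. The remainder $n'=n-q(Lw+2w^2)$ satisfies $w\le n'<(q+1)w$.

Choose radii $r_1,\ldots,r_q\in[0,1]$ whose empirical law converges to $\rho$. For $\rho=\delta_0$ take them all to be zero. With independent summands and a Ginibre matrix $G$ of size $n'$, set
\[
 X_n=Z_{w,L,r_1}\oplus\cdots\oplus Z_{w,L,r_q}\oplus G .
\]
By Proposition~\ref{prop:cut} this series is doubly stochastic and has the required supports, and $v(X_n)^2\le2/w\le\omega_n^2n^{-1/2}$.

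By \eqref{eq:factor}, the spectrum of $X_n$ consists of the spectra of $r_iK_1^{(i)}$, for independent copies $K_1^{(i)}$ of $K_1$, together with $2qw^2+n'=o(n)$ further eigenvalues. This proves the assertion for $\rho=\delta_0$.

The matrix $K_1$ is doubly stochastic with independent rows, and $v(K_1)^2=1/w\to0$. Theorem~\ref{thm:rank-one} gives $\E\,d_{\rm BL}(\mu_{K_1},\mu_\circ)\to0$ in the bounded--Lipschitz distance. Dilation by $r_i\le1$ does not increase this distance. Hence
\[
 \E\,d_{\rm BL}\Big(\mu_{X_n},\ \frac1q\sum_{i=1}^q\mathcal L(r_i\zeta)\Big)\longrightarrow0,
\]
and the second measure converges to $\mathcal L(r\zeta)$.
\end{proof}

The circular law already fails with $v\le3n^{-1/4}$. Take $q=1$, $r_1=0$ and $w=\lfloor\sqrt n/2\rfloor$ in this construction. Then at least $n/2-\sqrt n$ eigenvalues vanish. Since \eqref{eq:factor} is an algebraic identity, these zeros persist when the Gaussian variables are replaced by arbitrary real or complex ones.

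Nearly equal variances do not restore the circular law. Conjugate the matrix of Theorem~\ref{thm:main} by the unitary Fourier matrix. A coefficient with one nonzero entry contributes exactly $\|A_k\|_F^2/n^2$ to every entry variance. A coefficient with two contributes between zero and $2\|A_k\|_F^2/n^2$, and these coefficients carry only $o(n)$ of the total $\sum_k\|A_k\|_F^2=n$. Thus all variances become $(1+o(1))/n$ uniformly, with the same $v$ and the same spectrum.

Nor does a density restore it. For an independent Ginibre matrix $G$ of size $n$ and $0<t<1$, the series $\sqrt{1-t}\,X_n+\sqrt t\,G$ is doubly stochastic, has nonsingular covariance, and has $v\le v(X_n)$. By continuity of eigenvalues it has the same limit as $X_n$ when $t=t_n\to0$ fast enough.

\begin{proof}[Proof of Corollary~\ref{cor:product}]
Again assume $\omega_n\le n^{1/8}$. Use \eqref{eq:parameters} with $q=1$, and take $X=Z_{w,L,0}\oplus G$. Independently of $X$, let
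\[
 N=N_0\oplus N_D\oplus G',\qquad
 N_D=\bigoplus_{a=1}^w\begin{pmatrix}N_a&0\\0&N_a^\T\end{pmatrix}.
\]
Here $N_0$ is a direct sum of $L$ Ginibre matrices of size $w$, the $N_a$ for $a\ge1$ are Ginibre of size $w$, and $G'$ is Ginibre of size $n'$, all independent. Then $N$ is doubly stochastic and $v(N)^2\le2/w$. Put
\[
 H_1=\begin{pmatrix}0&X\\X^*&0\end{pmatrix},\qquad
 H_2=\begin{pmatrix}0&N^*\\N&0\end{pmatrix}.
\]
These matrices are independent, centered and Gaussian, with $\E H_i^2=I$. As in Lemma~\ref{lem:free}, $v(H_i)^2\le2/w\le\omega_n^2n^{-1/2}$. By \cite[Theorem~1.3]{BBH}, independent centered self-adjoint Gaussian matrices with $\E H_i^2=I$ and $v(H_i)=o((\log n)^{-3/2})$ satisfy the two stated limits for every polynomial.

We have $H_1H_2=XN\oplus(NX)^*$, and $XN$ and $NX$ have the same characteristic polynomial. The matrix $XN$ is the direct sum of $GG'$ and
\[
 \begin{pmatrix}K_0N_0&RN_D\\ SN_0&DN_D\end{pmatrix}.
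\]
For large $|z|$,
\[
 \big(N_a(z-Y_aN_a)^{-1}\big)^\T=(z-N_a^\T Y_a^\T)^{-1}N_a^\T=N_a^\T(z-Y_a^\T N_a^\T)^{-1}.
\]
The cancellation in \eqref{eq:cancel} therefore gives $RN_D(z-DN_D)^{-1}S=0$. The matrix $K_0N_0$ is strictly block triangular. By the Schur complement formula, $z^{Lw}$ divides $\det(z-XN)$. Hence $H_1H_2$ has at least $2Lw=2n-o(n)$ zero eigenvalues.
\end{proof}

\section{Block Toeplitz and Hankel matrices}
Repetition of entries is not in itself an obstruction. In the next example a variable may be used arbitrarily often, and the covariance is singular as soon as there are two block rows.

\begin{corollary}[Growing blocks]\label{cor:toeplitz}
Let $n=Nw$, and let $G_j$, $|j|<N$, be independent $w\times w$ matrices with independent circular complex Gaussian entries of variance $1/n$. The block Toeplitz matrix $X=(G_{i-j})_{i,j=1}^N$ and the block Hankel matrix $(G_{i+j-N-1})_{i,j=1}^N$ obey the circular law as $w\to\infty$, for any $N=N(w)\ge1$.
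\end{corollary}
\begin{proof}
Each variable occurs at most $N$ times, in distinct rows and columns, and every entry has variance $1/n$. Hence $X$ is doubly stochastic with $v(X)^2=N/n=1/w$.

Let $M=2N-1$ and $\xi=e^{2\pi i/M}$. Write $G_j=M^{-1/2}\sum_{k=1}^M\xi^{jk}\widehat G_k$. The discrete Fourier transform is unitary, so the $\widehat G_k$ are again independent with independent entries. With $e_k=(\xi^{jk})_{j=1}^N$,
\[
 X=M^{-1/2}\sum_{k=1}^M e_ke_k^*\otimes\widehat G_k .
\]
Each row of each $\widehat G_k$ gives an independent summand of rank one. Thus $\ell(X)\le Mw\le2n$, and Theorem~\ref{thm:rank-one} applies. The Hankel matrix is obtained by reversing the block columns, which preserves \eqref{eq:ds}, $v$ and $\ell$.
\end{proof}

\end{document}
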